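\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title[Short proofs of the improved Moore bounds]{Short proofs of the improved Moore bounds\\ for girths seven and eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garbe recently proved that a graph of minimum degree $d\ge3$ exceeds the Moore bound by more than $(\sqrt d-2)^2/8$ vertices for girth $7$ and by $\Omega(d^{3/5})$ vertices for girth $11$, with analogous results for diameters $3$ and $5$. We give simpler proofs of all four theorems. For girth $7$ and diameter $3$ we obtain the same bounds from one application of the AM--GM inequality and one Taylor estimate, without dividing the spectrum into clusters and without a computer. For girth $11$ and diameter $5$ a discriminant replaces Garbe's auxiliary quartic, and the bounds improve to $d^{1-o(1)}$ and $d^{1/2-o(1)}$. As a by-product, the excess and the defect grow at least like a power of $d$ for every fixed odd girth at least $7$ and every fixed diameter at least $3$.
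\end{abstract}

\maketitle

\section{Introduction}

In a graph of minimum degree $d$ and girth at least $2k+1$, the paths of length at most $k$ from a given vertex end in different vertices. The order $n$ of the graph is therefore at least the \emph{Moore bound}
\[
m(d,k)\coloneqq1+d\sum_{i=0}^{k-1}(d-1)^i ,
\]
and $e\coloneqq n-m(d,k)$ is its \emph{excess}. For $d\ge3$, excess $0$ was ruled out by Hoffman and Singleton~\cite{HoSi60} for $k=3$, and by Bannai and Ito~\cite{BaIt73} and Damerell~\cite{Dam73} for all $k\ge3$. Brown~\cite{Bro67} and Bannai and Ito~\cite{BaIt81} ruled out excess $1$ for $k\ge2$. Bollob\'as~\cite[p.~163, Problem~11]{Bol78} asked whether the least possible excess is bounded by an absolute constant. Biggs~\cite{Big82} showed that it is not among vertex-transitive graphs, and Garbe~\cite{Gar26} recently settled the question with the following theorem.

\begin{thm}[Garbe]\label{thm:girth7}
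If $G$ has minimum degree $d\ge3$ and girth at least $7$, then its excess satisfies $e>(\sqrt d-2)^2/8$, and hence $d<(\sqrt{8e}+2)^2$.
\end{thm}

Filipovski and Alam~\cite{FiAl26} have since used this bound to show that the McGee graph is the only such graph of excess $2$. Our main purpose is to give a short proof of Theorem~\ref{thm:girth7} that can be checked by hand. For girth $11$ Garbe proved $e>c\,d^{3/5}$. We simplify this proof too, and obtain a larger exponent.

\begin{thm}\label{thm:girth11}
For every $\eps>0$ there is $c>0$ with the following property. If $G$ has minimum degree $d\ge3$ and girth at least $11$, then its excess satisfies $e>c\,d^{1-\eps}$.
\end{thm}

\subsection*{Degree/diameter problem}
A graph of maximum degree $d$ and diameter at most $k$ has $n\le m(d,k)$ vertices, and $f\coloneqq m(d,k)-n$ is its \emph{defect}. Cames van Batenburg and Korsky~\cite{CvBK26} showed that defect $o(d^k)$ is possible for every fixed $k$. Bermond and Bollob\'as~\cite{BeBo81} had asked whether the least possible defect is unbounded, and this was also answered in~\cite{Gar26}. Our proofs treat the excess and the defect together.

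\begin{thm}[Garbe]\label{thm:diam3}
If $G$ has maximum degree $d\ge3$ and diameter at most $3$, then its defect satisfies $f>(\sqrt d-2)/\sqrt8$, that is, $d<(\sqrt8f+2)^2$.
\end{thm}

\begin{thm}\label{thm:diam5}
For every $\eps>0$ there is $c>0$ with the following property. If $G$ has maximum degree $d\ge3$ and diameter at most $5$, then its defect satisfies $f>c\,d^{1/2-\eps}$.
\end{thm}

The exponent for diameter $5$ in~\cite{Gar26} is $3/10$. As explained in~\cite[Section~6]{Gar26}, the auxiliary polynomials used there do not exist for $k=4$, and larger $k$ were left open. Our two lemmas for $k=5$ apply to these cases as well and give the following by-product.

\begin{thm}\label{thm:all}
For every $k\ge4$ there is $\eps_k>0$ such that, for all large $d$, every graph of minimum degree $d$ and girth at least $2k+1$ has excess at least $d^{\eps_k}$, and every graph of maximum degree $d$ and diameter at most $k$ has defect at least $d^{\eps_k}$.
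\end{thm}

\subsection*{Sketch of the proofs}
For girth $7$, let $A$ be the adjacency matrix and $B$ the $0/1$ matrix of the pairs at distance at least $4$. Let $x$ and $y$ be corresponding eigenvalues of $2A+I$ and $8B+I$. We take three observations from~\cite{Gar26}, and reprove each of them below. The determinant of $2A+I$ is odd. Except at the all-one vector we have $y=xw$, where $w$ is a quadratic in $x$ with $w<8d$ and with mean $\E w\approx4d$. Finally, $\E[y^2w]\le\E y^2\cdot\E w$.

Garbe goes on to locate three clusters of eigenvalues, estimate their sizes, bound the contribution of each to the determinant, and split $\tr B^2$ between them. For $d<100$ the resulting inequalities are checked by computer. We replace all of these steps by a weight. Choose $t$ with $\exp(8dt)\approx(8d)^2$. The geometric mean of $\exp(tw)$ is exactly $\exp(t\,\E w)\approx8d$, however the eigenvalues are distributed, and that of $x^2$ is at least $1$. Ignoring lower order terms, AM--GM and the Taylor series of $\exp$ give
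\[
8d\ \lesssim\ \E\bigl[x^2\exp(tw)\bigr]\ \lesssim\ \E\Bigl[x^2\Bigl(1+\frac{w^3}{8d}\Bigr)\Bigr]\ =\ \E x^2+\frac{\E[y^2w]}{8d}\ \lesssim\ 4d+32e .
\]
This is $e\gtrsim d/8$. The estimate of the exponential is a third-order version of the one in the usual proof of Bennett's inequality~\cite{Ben62}.

For girth $11$ we keep Garbe's five clusters and his estimate of $3\lambda+1$ on the middle one. He notes that $\det(3A+I)$ just fails to give a contradiction. He therefore locates two further clusters to high precision and constructs a quartic that is small on all three. We stay with $3\lambda+1$, but multiply it over the roots of a single irreducible factor of the characteristic polynomial. The discriminant shows that a suitable factor has bounded degree. The squared product is then an integer close to $25^a/3^b$ with bounded $a$ and $b\ge1$, which is impossible. Discriminants were used to limit the number of conjugates in a short interval by Schur~\cite{Sch18}, and for eigenvalues of graphs by Bang, Dubickas, Koolen and Moulton~\cite[Section~5]{BDKM15}. Comparing algebraic conjugacy with multiplicities is the classical method for Moore graphs~\cite{HoSi60,BaIt73,Dam73}.

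\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} recalls the standard matrix identity. Section~\ref{sec:seven} contains the proof of Theorems~\ref{thm:girth7} and~\ref{thm:diam3}, and Section~\ref{sec:eleven}, which is independent of it, that of Theorems~\ref{thm:girth11} and~\ref{thm:diam5}. Section~\ref{sec:all} is needed only for Theorem~\ref{thm:all}.

\subsection*{Notation}
Graphs are finite and simple, and $d,k\ge3$. The graph $G$ has $n$ vertices and adjacency matrix $A$. The identity matrix, the all-one matrix and the all-one vector are $I$, $J$ and $\mathbf1$. Logarithms are natural.

\section{Preliminaries}\label{sec:prelim}

In the \emph{girth case}, $G$ has minimum degree $d$, girth at least $2k+1$ and excess $r$. In the \emph{diameter case}, $G$ has maximum degree $d$, diameter at most $k$ and defect $r$. As in~\cite{Gar26}, small degrees are covered by the non-existence of Moore graphs. This is the only result on graphs that we quote.

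\begin{fact}[\cite{HoSi60,BaIt73,Dam73}]\label{fact:moore}
For $d,k\ge3$ we have $r\ge1$ in both cases.
\end{fact}

Put $z\coloneqq d-1$, and define $F_0(\lambda)\coloneqq1$, $F_1(\lambda)\coloneqq\lambda+1$ and $F_{j+1}(\lambda)\coloneqq\lambda F_j(\lambda)-zF_{j-1}(\lambda)$. Let
\[
B\coloneqq J-F_k(A).
\]

\begin{lem}\label{lem:basic}
Let $r<d$. Then $G$ is $d$-regular, and $F_j(A)_{u,v}$ counts the non-backtracking walks of length at most $j$ from $u$ to $v$. In the girth case, $B$ is the $0/1$ matrix of the pairs at distance more than $k$, and its row sums are $r$. In the diameter case, $B$ has non-positive entries and row sums $-r$.
\end{lem}
\begin{proof}
Let $T\coloneqq\sum_{i<k}z^i\ge d$. Counting from a vertex whose degree is not $d$ would give $n\ge m(d,k)+T$ in the girth case and $n\le m(d,k)-T$ in the diameter case. So $G$ is regular. Let $A_j$ count the non-backtracking walks of length $j$. One more step either extends such a walk or undoes its last step, so $A_1A=A_2+dI$ and $A_jA=A_{j+1}+zA_{j-1}$ for $j\ge2$. By induction $F_j(A)=A_0+\dots+A_j$, and this matrix has row sums $m(d,j)$. The entries of $F_k(A)$ are at most $1$ in the girth case and at least $1$ in the diameter case, which gives the claims on $B$.
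\end{proof}

For $r<d$, fix an orthogonal basis of eigenvectors of $A$ that contains $\mathbf1$. It also diagonalises $J$ and $B$. The eigenvalues $\lambda$ of $A$ at the other $n-1$ basis vectors are \emph{non-trivial}, and the eigenvalue of $B$ at such a vector is $-F_k(\lambda)$. All eigenvalues of $B$ lie in $[-r,r]$, because its absolute row sums are $r$.

\section{Girth seven and diameter three}\label{sec:seven}

\subsection*{Setup}
Let $k=3$, $d\ge24$ and $8r+1\le d$. Put $L\coloneqq8d-6$ and $t\coloneqq2(\log L)/L$. Then
\begin{equation}\label{eq:num}
t^2L<1\qquad\text{and}\qquad19\sqrt d-16\log L>9 .
\end{equation}
Indeed, both inequalities hold at $d=24$ as $\log186<5.25$, and from there on the first expression decreases and the second increases. In particular $t<1/13$. Define
\[
X\coloneqq2A+I,\qquad Y\coloneqq8B+I,\qquad W\coloneqq(8d-7)I-4A^2-2A .
\]
Since $F_3(\lambda)=\lambda^3+\lambda^2-2z\lambda-z$, expanding gives $XW=I-8F_3(A)=Y-8J$. We write $x,y,w$ for the eigenvalues of $X,Y,W$ at a basis vector, and $\E$ for the average over all $n$ basis vectors. Then
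\begin{equation}\label{eq:xyw}
|y|\le8r+1\le d,\qquad w=8d-7+x-x^2<L,\qquad\text{and}\qquad xw=y\ \text{ except at }\mathbf1 .
\end{equation}
The diagonal entries of $W$ equal $4d-7=L/2-4$, so $\E w=L/2-4$. Its other entries are non-positive.

\subsection*{Two bounds for a weighted mean}

\begin{lem}\label{lem:lower}
We have $\E[x^2\exp(tw)]\ge L-8\log L$.
\end{lem}
\begin{proof}
As $X\equiv I\pmod2$, the integer $\det X$ is odd. By AM--GM,
\[
\E[x^2\exp(tw)]\ \ge\ |\det X|^{2/n}\exp(t\,\E w)\ \ge\ L\exp(-4t)\ \ge\ L(1-4t)\ =\ L-8\log L .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:upper}
At every basis vector other than $\mathbf1$, and for every $s$ with $y^2\le s\le d^2$,
\[
x^2\exp(tw)\ \le\ x^2+txy+\frac{s\,(w+\sqrt d)}{L} .
\]
At $\mathbf1$ the same holds after adding $n$ to the right-hand side.
\end{lem}
\begin{proof}
With $w_+\coloneqq\max(w,0)$ we have
\[
\exp(tw)\ \le\ 1+tw+\frac{t^2w^2}{2}+\frac{w_+^3}{L} .
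\]
For $w\le0$ this is Taylor's theorem. For $0<w<L$ the terms of order at least $3$ in the exponential series sum to at most $(w/L)^3\exp(tL)=w^3/L$. At a basis vector other than $\mathbf1$, multiplying by $x^2$ and using $xw=y$ and $t^2L<1$ gives
\[
x^2\exp(tw)\ \le\ x^2+txy+\frac{y^2(\frac12+w_+)}{L} .
\]
So it suffices to show $w\ge-\sqrt d/2$. If $w<0$, then $x^2-x>8d-7$, which forces $|x|\ge2\sqrt d$ and hence $|w|=|y|/|x|\le\sqrt d/2$.

At $\mathbf1$ we have $x=2d+1$ and $-4d^2<w<0$. The left-hand side of the claim is thus at most $x^2$. The right-hand side is at least $x^2-t(2d+1)d-4d^4/L\ge x^2-d^2-\frac47d^3$, and this exceeds $x^2-n$ because $n\ge m(d,3)-r>d^3-d^2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:girth7} and~\ref{thm:diam3}]
Let $G$ be a counterexample, so that $8r\le(\sqrt d-2)^2$ in the girth case and $\sqrt8\,r\le\sqrt d-2$ in the diameter case. As $r\ge1$ by Fact~\ref{fact:moore}, in both cases $d\ge24$ and $8r+1\le d$, as required in the Setup.

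Take $s\coloneqq y^2$ in the girth case and $s\coloneqq(8r+1)^2$ in the diameter case, and let $S\coloneqq\E s$. In the girth case the diagonal entries of $Y^2$ equal $64r+1$, so $S=64r+1$. Hence in both cases
\begin{equation}\label{eq:S}
S\ \le\ 8(\sqrt d-2)^2+6(\sqrt d-2)+1\ =\ 8d-26\sqrt d+21\ <\ 8d-21\sqrt d\ <\ L .
\end{equation}
We need three averages. First, $\E x^2=\frac1n\tr X^2=4d+1$. Second, $\E[xy]=1+\frac8n\tr(XB)\le1$, since $B_{u,v}\le0$ when $u$ and $v$ are equal or adjacent. Third, $\E[sw]\le S(L/2-4)$. In the diameter case this is an equality, as $s$ is constant. In the girth case $\E[sw]=\frac1n\sum_{u,v}(Y^2)_{u,v}W_{u,v}$, and the terms with $u\ne v$ are non-positive.

Now average Lemma~\ref{lem:upper} and compare with Lemma~\ref{lem:lower}:
\[
8d-6-8\log L\ \le\ (4d+1)+t+S\Bigl(\frac12+\frac{\sqrt d-4}{L}\Bigr)+1\ \le\ 4d-\frac32+\frac S2+\sqrt d .
\]
So $S\ge8d-2\sqrt d-9-16\log L$. By~\eqref{eq:num} this exceeds $8d-21\sqrt d$, contradicting~\eqref{eq:S}.
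\end{proof}

\section{Girth eleven and diameter five}\label{sec:eleven}

\subsection*{Setup}
The two lemmas of this section are no harder for general $k$ than for $k=5$. So fix $k\ge3$ and consider a sequence of graphs, each in the girth case or the diameter case, with $d\to\infty$ and $r=o(d)$. Asymptotic notation refers to this sequence, and is uniform over the eigenvalues and over the classes defined below.

Let $U_j$ be the monic polynomial of degree $j$ with $U_j(2\cos\phi)=\sin((j+1)\phi)/\sin\phi$, and let $U_{-1}\coloneqq0$. Since $U_{j+1}(u)=uU_j(u)-U_{j-1}(u)$, induction gives
\begin{equation}\label{eq:cheb}
z^{-j/2}F_j(\sqrt z\,u)=U_j(u)+z^{-1/2}U_{j-1}(u).
\end{equation}
The roots of $U_k$ are the $k$ distinct numbers $2\cos\phi_i$, where $\phi_i\coloneqq i\pi/(k+1)$ for $1\le i\le k$.

\subsection*{Clusters}

\begin{lem}[Cluster Lemma]\label{lem:clusters}
There are intervals $C_1,\dots,C_k$, where $C_i$ has endpoints $(2\cos\phi_i+o(1))\sqrt z$, with the following properties for large $d$.
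\begin{enumerate}
\item[(a)] Each $C_i$ contains one root $\theta_i$ of $F_k$, and every non-trivial eigenvalue lies in some $C_i$.
\item[(b)] If $\lambda,\lambda'\in C_i$, then $|\lambda-\lambda'|=O\bigl(z^{-(k-1)/2}\,|F_k(\lambda)-F_k(\lambda')|\bigr)$.
\item[(c)] The proportion of the non-trivial eigenvalues that lie in $C_i$ tends to $p_i\coloneqq\frac{2}{k+1}\sin^2\phi_i$.
\end{enumerate}
\end{lem}
\begin{proof}
By~\eqref{eq:cheb}, the real monic polynomial $z^{-k/2}(F_k(\sqrt z\,u)-\mu)$ tends to $U_k$ coefficientwise, uniformly for $|\mu|\le r$. Its roots therefore tend to the simple real roots of $U_k$, which gives~(a). On $C_i$ we have $F_k'=(U_k'(2\cos\phi_i)+o(1))z^{(k-1)/2}$ with $U_k'(2\cos\phi_i)\ne0$, so the mean value theorem gives~(b).

For~(c), let $1\le j<k$. By Lemma~\ref{lem:basic} the diagonal entries of $F_j(A)$ lie in $[1,1+r]$, and they equal $1$ if $j=1$. Also $F_j(d)=m(d,j)\le n$. So the mean of $z^{-j/2}F_j(\lambda)$ over the non-trivial eigenvalues tends to $0$. By~\eqref{eq:cheb} and~(a), the proportions $\tilde p_i$ in question satisfy
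\[
\sum_{i=1}^k\frac{\tilde p_i}{\sin\phi_i}\,\sin(\ell\phi_i)=\begin{cases}1&\text{for }\ell=1,\\ o(1)&\text{for }2\le\ell\le k.\end{cases}
\]
The $k$ vectors $(\sin\ell\phi_i)_{i}$ are orthogonal with squared length $(k+1)/2$. Hence $\tilde p_i/\sin\phi_i\to\frac2{k+1}\sin\phi_i$.
\end{proof}

\subsection*{Conjugate eigenvalues}
Factor $\det(\lambda I-A)/(\lambda-d)$ into monic irreducible polynomials, which have integer coefficients by Gauss's lemma. We call the root set $\Omega$ of a factor a \emph{class}. Listed with repetitions, the classes partition the multiset of non-trivial eigenvalues. The \emph{profile} of $\Omega$ is the vector $\nu$ with $\nu_i\coloneqq|\Omega\cap C_i|/|\Omega|$, and its \emph{error} is the mean of $|F_k(\lambda)|$ over $\lambda\in\Omega$. In a \emph{random class}, $\Omega$ is chosen from the list with probability $|\Omega|/(n-1)$. By Lemma~\ref{lem:clusters}(c), the expected profile tends to $p=(p_1,\dots,p_k)$.

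\begin{lem}[Discriminant Lemma]\label{lem:disc}
Fix $0<\eta<\frac12$. Every class of size $D$ and error at most $z^\eta$ satisfies
\[
\sum_{i=1}^k\nu_i^2\ \le\ \frac1{k-2\eta}+\frac1D+o(1).
\]
\end{lem}
\begin{proof}
We may assume $D\ge2$. Among the ordered pairs $(\lambda,\lambda')$ of distinct elements of the class, let $q$ be the proportion that lie in a common interval $C_i$. Then $q\ge\sum_i\nu_i^2-1/D$. Divide $|\lambda-\lambda'|$ by $z^{\eta-(k-1)/2}$ for these pairs and by $\sqrt z$ for all others. By Lemma~\ref{lem:clusters}, each quotient is $O\bigl(1+z^{-\eta}|F_k(\lambda)|+z^{-\eta}|F_k(\lambda')|\bigr)$. So the quotients have bounded arithmetic mean, and hence bounded geometric mean. The discriminant of a monic irreducible integer polynomial is a non-zero integer, and therefore
\[
1\ \le\ \prod_{\lambda\ne\lambda'}|\lambda-\lambda'|^{\frac1{D(D-1)}}\ =\ O\bigl(z^{(1-q(k-2\eta))/2}\bigr).
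\]
This gives $q\le1/(k-2\eta)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:girth11} and~\ref{thm:diam5}]
Let $k=5$, and assume without loss of generality that $\eps<\frac12$. By Fact~\ref{fact:moore}, any bounded range of $d$ is covered by choosing $c$ small. So it suffices to exclude a sequence with $d\to\infty$ in which $r\le d^{1-\eps}$ in the girth case and $r\le d^{1/2-\eps}$ in the diameter case. Put $\eta\coloneqq\frac12-\frac\eps4$. The expected error of a random class is at most $r$. In the girth case it is even at most $\sqrt r$, because $\sum F_5(\lambda)^2=\tr B^2-r^2\le(n-1)r$, with the sum over the non-trivial eigenvalues. In both cases it is $o(z^\eta)$.

\emph{Step 1: the product of $3\lambda+1$ over a class.} The five intervals lie at $\sqrt z$ times $\sqrt3,1,0,-1,-\sqrt3$, up to $o(\sqrt z)$, and $p=(\frac1{12},\frac14,\frac13,\frac14,\frac1{12})$. The polynomial
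\[
F_5(\lambda)=\lambda^5+\lambda^4-4z\lambda^3-3z\lambda^2+3z^2\lambda+z^2
\]
has the value $-\frac{5z}{27}+\frac2{243}$ at $-\frac13$, and derivative $(3+o(1))z^2$ at points of size $o(\sqrt z)$. An eigenvalue $\lambda\in C_3$ has $F_5(\lambda)=o(z)$, so the mean value theorem gives $3\lambda+1=(1+o(1))\frac5{27z}$. Moreover, $(3\lambda+1)^2$ is $(9+o(1))z$ on $C_2\cup C_4$ and $(27+o(1))z$ on $C_1\cup C_5$. For a class $\Omega$ of size $D$, put $\alpha\coloneqq\nu_3$ and $\beta\coloneqq\nu_2+\nu_4$. Then
\begin{equation}\label{eq:norm}
N(\Omega)\coloneqq\prod_{\lambda\in\Omega}(3\lambda+1)^2=\Bigl((1+o(1))\,(27z)^{1-3\alpha}\,25^{\alpha}\,3^{-\beta}\Bigr)^{D}.
\end{equation}
The number $N(\Omega)$ is positive, and it is an integer, being a symmetric integer polynomial in the roots of a monic integer polynomial. Hence every class has $\alpha\le\frac13+o(1)$.

\emph{Step 2: a class of bounded size.} For a random class the expectation of $\alpha$ tends to $\frac13$. By Step~1 and Markov's inequality, with probability $1-o(1)$ the class has $\alpha=\frac13+o(1)$ and error at most $z^\eta$. As the expectation of $\beta\in[0,1]$ tends to $\frac12$, one such class $\Omega$ has $\beta\ge\frac12-o(1)$. Its profile satisfies
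\[
\sum_{i=1}^5\nu_i^2\ \ge\ \alpha^2+\frac{\beta^2}2+\frac{(1-\alpha-\beta)^2}2\ \ge\ \frac19+\frac18+\frac1{72}-o(1)\ =\ \frac14-o(1).
\]
Since $5-2\eta>4$, Lemma~\ref{lem:disc} shows that its size $D$ is bounded.

\emph{Step 3: the contradiction.} The numbers $a\coloneqq\alpha D$ and $b\coloneqq\beta D$ are bounded integers. So for large $d$ we have $\alpha=\frac13$ exactly and $b\ge1$, and~\eqref{eq:norm} becomes $N(\Omega)=25^a/3^b+o(1)$. But $25^a/3^b$ has distance at least $3^{-D}$ from every integer.
\end{proof}

\section{Other odd girths and diameters}\label{sec:all}

For general $k$ we use the sum of a class in place of the product~\eqref{eq:norm}. Adding two nearly opposite roots of $F_k$, as we do below, is in the spirit of Bannai and Ito~\cite{BaIt73,BaIt81}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If the theorem fails for some $k\ge4$, there is a sequence as in Section~\ref{sec:eleven} with $r\le d^{o(1)}$. Call $|\Omega|\nu\in\mathbb Z^k$ the \emph{count vector} of a class $\Omega$. After passing to a diagonal subsequence, each $v\in\mathbb Z^k$ occurs as a count vector either in all but finitely many of the graphs or in only finitely many. Let $\theta=(\theta_1,\dots,\theta_k)$, let $\Lambda$ be the group of all $v\in\mathbb Z^k$ for which $v\cdot\theta$ is within $o(1/z)$ of an integer, and let $V$ be the real span of $\Lambda$.

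We first show $p\in V$. The vector $(1,\dots,1)$ lies in $\Lambda$, as $F_k$ is a monic integer polynomial. By Lemma~\ref{lem:clusters}(b) and $k\ge4$, the eigenvalues in $C_i$ equal $\theta_i+o(1/z)$. The sum of a class is an integer, so $\Lambda$ also contains every count vector that occurs infinitely often. Now fix $D_0$. For large $d$, every class of size at most $D_0$ has its profile in $V$. Every larger class has $\sum_i(\nu_i-\frac1k)^2=\sum_i\nu_i^2-\frac1k\le1/D_0+o(1)$, by Lemma~\ref{lem:disc} with $\eta$ arbitrarily small. Averaging over the classes shows that $p$ has distance at most $D_0^{-1/2}$ from $V$. As $D_0$ was arbitrary, $p\in V$.

Call $v$ \emph{symmetric} if $v_i=v_{k+1-i}$ for all $i$. The symmetric vectors in $V$ form a subspace defined over $\mathbb Q$, and it contains $p$. So $p$ is a real linear combination of symmetric vectors in $\Lambda$.

For small $\tau$, let $u_i(\tau)$ be the root of $U_k+\tau U_{k-1}$ near $2\cos\phi_i$. It is analytic in $\tau$, and we write $b_i$ and $c_i$ for its coefficients of $\tau$ and $\tau^3$. By~\eqref{eq:cheb} we have $\theta_i=\sqrt z\,u_i(z^{-1/2})$, and $U_j(-u)=(-1)^jU_j(u)$ gives $u_{k+1-i}(\tau)=-u_i(-\tau)$. Hence every fixed symmetric $v$ satisfies
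\[
v\cdot\theta=v\cdot b+\frac{v\cdot c}{z}+O(z^{-2}).
\]
If $v\in\Lambda$, this forces $v\cdot b\in\mathbb Z$ and $v\cdot c=0$. Therefore $p\cdot c=0$.

It remains to compute $c$. Put $h\coloneqq k+1$ and
\[
\psi(\phi)\coloneqq\arctan\frac{\tau\sin\phi}{1+\tau\cos\phi}=\tau\sin\phi-\frac{\tau^2}2\sin2\phi+\frac{\tau^3}3\sin3\phi-\cdots .
\]
Then $\sin h\phi+\tau\sin k\phi$ is a positive multiple of $\sin(h\phi-\psi(\phi))$. So $u_i(\tau)=2\cos\phi$, where $\phi=\phi_i+\psi(\phi)/h$. Lagrange's inversion formula gives
\[
u_i(\tau)=2\cos\phi_i-\sum_{\ell\ge1}\frac{2}{\ell!\,h^\ell}\,\bigl(\psi(\phi)^\ell\sin\phi\bigr)^{(\ell-1)}\Big|_{\phi=\phi_i},
\]
and the coefficient of $\tau^3$ is
\[
c_i=\Bigl(-\frac{2\sin\phi\sin3\phi}{3h}+\frac{(\sin^2\phi\,\sin2\phi)'}{h^2}-\frac{(\sin^4\phi)''}{3h^3}\Bigr)\Big|_{\phi=\phi_i}=\frac{k(k-1)}{3h^3}\,(\cos4\phi_i-\cos2\phi_i).
\]
Finally, $p_i=(1-\cos2\phi_i)/h$, and $\sum_{i=0}^{k}\cos(2\ell i\pi/h)=0$ for $\ell=1,2,3$. Hence $p\cdot c=k(k-1)/(6h^3)\ne0$, a contradiction.
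\end{proof}

\section{Concluding remarks}

\subsection*{Limits of the method}
Section~\ref{sec:seven} uses the same arithmetic information as~\cite{Gar26} and does not improve the leading constant $1/8$. The exponents $\eps_k$ in Theorem~\ref{thm:all} come from a compactness argument, and we have no explicit values for them when $k\ne5$. For $k=2$ the vector $p$ is uniform, so the Discriminant Lemma has nothing to exploit, and we obtain no result for girth $5$ or diameter $2$.

\subsection*{Cages}
By Theorems~\ref{thm:girth7} and~\ref{thm:all}, for every fixed odd $g\ge7$ the excess of a smallest $d$-regular graph of girth $g$ tends to infinity with $d$. Our arguments do not address fixed degree and growing girth.

\section*{AI declaration}
This paper, including its proofs, was written by an AI model. None of the proofs relies on a computer calculation.

\end{document}
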